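\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}

\begin{document}
\title{On the Lattices and the Monodromy of Fujiki Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Fujiki variety of dimension $2n$ is the terminalization of
$S^n/(G^{n-1}\rtimes \Sy_n)$, where $G$ is a finite abelian group of
symplectic automorphisms of a $K3$-surface $S$. For all fourteen
non-trivial groups $G$ and all $n\geq 3$ I determine its integral
Beauville--Bogomolov lattice and its locally trivial monodromy group.
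For $n\geq 6$ I do the same for the four series coming from abelian
surfaces. This makes the global Torelli theorem explicit for eighteen
infinite series of symplectic varieties.

In infinitely many cases the monodromy group is not normal in the
isometry group of the lattice. So Markman's question on normality has a
negative answer for $\Q$-factorial terminal symplectic varieties.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

In [F] Fujiki constructed four-dimensional symplectic orbifolds from
quotients of the square of a surface. Menet [Me2] extended the
construction to all powers of a $K3$-surface. Let $G\neq 1$ be a finite
abelian group of symplectic automorphisms of a projective $K3$-surface
$S$, and put
$$G_0=\{(g_1,\dots,g_n)\in G^n:\ g_1\cdots g_n=1\},\qquad
  Z=S^n/(G_0\rtimes\Sy_n).$$
The {\em Fujiki variety} $X$ is the $\Q$-factorial terminalization of
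$Z$. By [N2] there are fourteen groups $G$. Abelian surfaces $S$ give
four more series, see 1.1.

By the global Torelli theorem of Bakker and Lehn [BL2], the
classification of the deformations of a symplectic variety rests on two
invariants: the lattice $H^2(X,\Z)$ and the monodromy group $\Mon(X)$
acting on it. For singular varieties they are known in few cases. The
lattices of the moduli spaces of sheaves are computed in [PR], and the
monodromy groups of those on $K3$-surfaces in [OPR]. The lattices of two
four-dimensional orbifolds are computed in [Me1] and [KM]. The first of
these, the Nikulin orbifold, is the case $G=\Z_2$, $n=2$ above, and its
monodromy group is given in [BMM]. As far as I know, neither invariant
had been determined for a singular Fujiki variety of dimension six or
more.

Both are determined here. Let $T$ be the $K3$-surface resolving $S/G$.
Let $N\subset H^2(T,\Z)$ be the primitive closure of the lattice spanned
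by the exceptional curves, and $L=N^{\perp}$. Write $D(L)=L^{\vee}/L$
for the discriminant group. The finite group $O(N)$ acts on
$D(N)\simeq D(L)$. Call its image $H$. {\em Throughout, $n\geq 3$ if $S$
is a $K3$-surface, and $n\geq 6$ if $S$ is abelian.}

\medskip
{\bf Theorem.} {\em a) The Beauville--Bogomolov lattice of $X$ is
$$K=L\oplus\Z\delta,\qquad (\delta,\delta)=2-2n,$$
the form being scaled such that
$$\int_X\alpha^{2n}=|G|\cdot\frac{(2n)!}{n!\,2^n}\cdot(\alpha,\alpha)^n.$$

b) $\Mon(X)$ is the group $\Theta$ of those $g\in O^+(K)$ which act on
$D(K)=D(L)\oplus\Z_{2n-2}$ as $(u,\pm1)$ with $u\in H$.}

\medskip
Here $O^+$ denotes the isometries preserving the orientation of positive
three-spaces. The lattices $L$ are listed in 1.1.

Markman [Ma, \S10] asked whether the monodromy group of an irreducible
symplectic manifold is always normal in the isometry group. It is normal
in the singular cases [OPR], [BMM]. For Fujiki varieties it often is not
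(see 2.5). The first example is this:

\medskip
{\em For $G=\Z_2$ and $n=3$ the monodromy group is a non-normal subgroup
of index $36$ in $O^+(K)$.}

\medskip
This says nothing about Markman's question for manifolds. The case $n=2$
is not treated, nor are abelian surfaces with $n\leq 5$.

The method comes from surfaces. Nikulin [N1] for sixteen nodes, and Barth
[B1], [B2] for nine cusps, recover a covering from the divisibility
relations between the exceptional curves, and identify the orthogonal
complement of these curves, in which its periods lie. In the same way
$X$ is a covering of a contracted manifold of type $K3^{[n]}$. Floccari
and Fu [FF] use such a covering to recover generalized Kummer sixfolds,
and the monodromy of the contracted varieties themselves is studied in
[BL1]. Two further things have to be shown here: the covering carries no
new integral classes (1.4), and no deformation changes the covering
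group (2.3, 2.4).

\section{Topology}

\subsection{The surfaces}

Let $S$ be a projective $K3$-surface or an abelian surface, and
$G\neq1$ a finite abelian group of automorphisms of $S$ preserving the
two-form. They need not fix an origin. Put $\bar T=S/G$. Assume that the
minimal resolution $T$ of $\bar T$ is a $K3$-surface, and that $S$ is
the largest abelian covering of $\bar T$ unramified over
$\bar T_{\reg}$. If $S$ is a $K3$-surface, both assumptions hold
automatically. Let $\tilde S$ be the universal covering of $S$, and
$\Gamma$ the group of all lifts of elements of $G$. Then
$\Gamma=\pi_1(\bar T_{\reg})$ and $G=\Gamma/[\Gamma,\Gamma]$.

Let $R\subset N$ be the lattice spanned by the $r$ exceptional curves on
$T$. The group $H_1(\bar T_{\reg},\Z)$ is the cokernel of the map
$H_2(T,\Z)\to\Z^r$ given by intersecting with these curves. So $G$ is
dual to $N/R$. By Riemann--Roch all $(-2)$-vectors of $N$ lie in $R$.

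The possibilities are known, see [N2] for $K3$-surfaces and [N1], [Ber],
[B2] for abelian surfaces. The lattice $L$ is found from its signature
$(3,19-r)$ and its discriminant form, which is opposite to that of $N$.
In the table root lattices are negative definite, $U$ is the hyperbolic
plane, and the last four rows belong to abelian surfaces.
$$\begin{array}{l|l|l|r}
G & R & L & \mbox{rank }K\\ \hline
\Z_2 & 8A_1 & U^2\oplus U(2)\oplus D_4^2 & 15\\
\Z_3 & 6A_2 & U^2\oplus U(3)\oplus A_2^2 & 11\\
\Z_4 & 4A_3+2A_1 & U^2\oplus U(4)\oplus A_1^2 & 9\\
\Z_5 & 4A_4 & U^2\oplus U(5) & 7\\
\Z_6 & 2A_5+2A_2+2A_1 & U^2\oplus U(6) & 7\\
\Z_7 & 3A_6 & U\oplus\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right) & 5\\
\Z_8 & 2A_7+A_3+A_1 & U\oplus\langle2\rangle\oplus\langle4\rangle & 5\\
\Z_2^2 & 12A_1 & U\oplus U(2)^2\oplus A_1^4 & 11\\
\Z_2^3 & 14A_1 & U(2)^3\oplus A_1^2 & 9\\
\Z_2^4 & 15A_1 & U(2)^3\oplus A_1 & 8\\
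\Z_2\times\Z_4 & 4A_3+4A_1 & U\oplus U(2)\oplus U(4) & 7\\
\Z_2\times\Z_6 & 3A_5+3A_1 & U\oplus\langle2\rangle\oplus\langle6\rangle & 5\\
\Z_3^2 & 8A_2 & U\oplus U(3)^2 & 7\\
\Z_4^2 & 6A_3 & U\oplus\langle4\rangle^2 & 5\\ \hline
\Z_2^5 & 16A_1 & U(2)^3 & 7\\
\Z_3^3 & 9A_2 & U(3)\oplus A_2(-1) & 5\\
\Z_2^2\times\Z_4 & 4A_3+6A_1 & U(4)\oplus\langle2\rangle^2 & 5\\
\Z_6 & A_5+4A_2+5A_1 & U(6)\oplus A_2(-2) & 5
\end{array}$$
From this table the proof of the theorem uses only $|G|\leq32$ and
$\mbox{rank }L\geq4$.

\subsection{Crepant contractions}

{\bf Lemma.} {\em Let $f:V\to V'$ be a crepant birational morphism of
projective varieties with canonical singularities. Then $f^*$ identifies
$H^2(V',\Z)$ with the group of classes in $H^2(V,\Z)$ vanishing on all
contracted curves.}

Proof. This is well known, cf. [BL1]. The singularities are rational, so
the exponential sequence gives $R^1f_*\Z=0$ and
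$R^2f_*\Z=R^1f_*\mathcal O^*$. Near a fibre, a class vanishing on the
contracted curves is therefore the Chern class of a numerically
$f$-trivial line bundle. By the analytic base point free theorem [Nak]
all large powers of this bundle are trivial near the fibre, and then so
is the bundle. Now apply the Leray spectral sequence. \qed

Let $V$ be an irreducible symplectic manifold of dimension $2n$, and let
$f$ contract the divisor $D$. Then $D\cdot\alpha^{2n-1}=0$ for all
$\alpha\in f^*H^2(V',\Z)$. By Fujiki's relation $D$ is orthogonal to
$f^*H^2(V',\Z)$.

I shall also need the following two facts.

\begin{itemize}
\item[(N)] A projective $\Q$-factorial terminal symplectic variety,
which is birational to a projective irreducible symplectic manifold, is
smooth ([Nam], see also [GLR, \S6]).
\item[(K)] The image of an exceptional divisor of a projective
symplectic resolution has codimension two [K, Lemma 2.11].
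\end{itemize}

\subsection{The Fujiki variety as a covering}

Put $W=G_0\rtimes\Sy_n$, so that $Z=S^n/W=\tilde S^n/\tilde W$ with
$$\tilde W=\{(\gamma_1,\dots,\gamma_n)\tau\in\Gamma^n\rtimes\Sy_n:\
\gamma_1\cdots\gamma_n\in[\Gamma,\Gamma]\}.$$
The group $(G^n\rtimes\Sy_n)/W=G$ acts on $Z$ with quotient
$\Sym^n\bar T$. Each $a\in L=H^2(\bar T,\Z)$ defines a class in
$H^2(\Sym^n\bar T,\Z)$ which pulls back to $\sum pr_i^*a$ on $\bar T^n$.
In this way $L$ is a subgroup of $H^2(Z,\Z)$.

\medskip
{\bf Lemma.} {\em $Z$ is simply connected, and $L$ has finite index in
$H^2(Z,\Z)$.}

Proof. In $\Gamma^2$ we have
$$(\gamma,\gamma^{-1})\,(\gamma',\gamma'^{-1})\,
((\gamma'\gamma)^{-1},\gamma'\gamma)=([\gamma,\gamma'],1).$$
So $\tilde W$ is generated by $\Sy_n$ and the elements
$(\gamma,\gamma^{-1},1,\dots,1)(12)$. Thus it is generated by elements
with fixed points, and $\pi_1(Z)=1$ by [A].

The elements $(g,1,g^{-1},1,\dots,1)\in W$ act on
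$pr_1^*H^1(S,\Q)\otimes pr_2^*H^1(S,\Q)$ through the first factor, which
has no invariants. Hence $H^2(S^n,\Q)^W=H^2(S,\Q)^G=L\otimes\Q$. \qed

The elements of $W$ with a fixed locus of codimension two are
$(g,g^{-1},1,\dots,1)(12)$ and their conjugates under $\Sy_n$. Since
$n\geq3$, conjugation with $(g,1,g^{-1},1,\dots,1)$ shows that all of
them are conjugate to $(12)$. So the singular locus of $Z$ has just one
component $\Sigma$ of codimension two, and its transversal type is
$A_1$.

Crepant divisors over a quotient singularity correspond to elements of
age one [IR], and the age of a symplectic matrix is half the codimension
of its fixed space. So a $\Q$-factorial terminalization $\pi:X\to Z$,
which exists by [BCHM], has one exceptional divisor $E$. As $Z$ is
$\Q$-factorial, the relative Picard number is one and $-E$ is
$\pi$-ample. Therefore $X$ is unique, and the action of $G$ lifts to
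$X$. Let
$$q:X\to M=X/G$$
be the quotient map. The action is symplectic, so $q$ is unramified over
$M_{\reg}$.

Let $f:Y\to M$ be a $\Q$-factorial terminalization. Both $Y$ and the
Hilbert scheme $T^{[n]}$ are $\Q$-factorial terminalizations of
$\Sym^n\bar T$. By (N) the variety $Y$ is smooth. It is isomorphic to
$T^{[n]}$ in codimension one, and by [Be1], [H] it is of type $K3^{[n]}$
with
$$\Lambda:=H^2(Y,\Z)=H^2(T,\Z)\oplus\Z\delta,\qquad
(\delta,\delta)=2-2n.$$
The divisors of $Y$ exceptional over $\Sym^n\bar T$ are the
Hilbert--Chow divisor, of class $2\delta$, and $r$ divisors $D_i$ whose
classes are those of the exceptional curves on $T$. The first one maps
onto $q(E)$. The $D_i$ are contracted by $f$.

\medskip
{\bf Proposition.} {\em The map $f^*$ identifies $H^2(M,\Z)$ with
$K=L\oplus\Z\delta$. The variety $X$ is the largest abelian covering of
$M$ unramified over $M_{\reg}$.}

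Proof. $M$ is $\Q$-factorial, so the curves contracted by $f$ span a
space of dimension $r$. By 1.2 the lattice $f^*H^2(M,\Z)$ is primitive
of corank $r$ and orthogonal to $R$. So it is $K$.

$M_{\reg}$ differs from $Y\setminus\bigcup D_i$ at most in codimension
two. Hence $H_1(M_{\reg},\Z)$ is the cokernel of $H_2(Y,\Z)\to\Z^r$. Its
order is $|N/R|=|G|$. \qed

\subsection{The map $q^*$}

{\bf Proposition.} $H^2(Z,\Z)=L$.

Proof. By the lemma in 1.3 the group $H^2(Z,\Z)$ is torsion free and
contains $L$ with finite index.

a) Let $S$ be abelian. As $\bar T$ is simply connected, $G$ is generated
by the stabilizers $G_x$, $x\in S$. Since $|G|\leq 32$, five of them
suffice. So there are points $x_2,\dots,x_n$ whose stabilizers generate
$G$. Each $g\in G$ can then be completed to an element
$(g,g_2,\dots,g_n)\in G_0$ with $g_ix_i=x_i$. Hence the map
$$S\to Z,\qquad x\mapsto[x,x_2,\dots,x_n]$$
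factors through a map $j:\bar T\to Z$. Now $j^*:H^2(Z,\Z)\to L$ is the
identity on $L$. So $L$ is a direct summand, and the index is one.

b) Let $S$ be a $K3$-surface. Represent $\alpha\in H^2(Z,\Z)$ by a
topological complex line bundle. Its pull-back $\mathcal B$ to $S^n$ is
$W$-equivariant, and the stabilizer of each point acts trivially on the
fibre. As a bundle, $\mathcal B=B^{\boxtimes n}$ for a line bundle $B$
on $S$ with $G$-invariant Chern class.

The obstruction to making $B$ equivariant lies in
$H^3(G,\Z)=H^2(G,\C^*)$. As $G$ is abelian, it is an alternating
bicharacter $\epsilon(g,g')$. The obstruction for $B^{\boxtimes n}$ and
$G^n$ is $\prod\epsilon(g_i,g_i')$. This must be trivial on $G_0$.
Evaluating it on $(g,g^{-1},1,\dots)$ and $(g',1,g'^{-1},\dots)$ we find
$\epsilon=1$. So we may fix an action of $G$ on $B$.

This gives a second action of $W$ on $B^{\boxtimes n}$. As $S^n$ is
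simply connected, the two equivariant bundles differ by a character of
$W$. The character is trivial on $G_0$, because $(g,g^{-1},1,\dots)$ is
the commutator of $(g,1,g^{-1},\dots)$ and $(12)$. For $g\in G_x$ let
$\rho_x(g)$ be the scalar by which $g$ acts on $B_x$. We have shown
$$\rho_{x_1}(g_1)\,\rho_{x_2}(g_2)\,\rho_{x_3}(g_3)=1
\quad\mbox{if } g_1g_2g_3=1 \mbox{ and } g_ix_i=x_i.$$
By the holomorphic Lefschetz formula each $g\in G$ has a fixed point.
The case $g_3=1$ shows that $\rho_x(g)=\rho(g)$ does not depend on the
fixed point. The general case shows that $\rho$ is a character. So all
stabilizers act trivially on $B\otimes\rho^{-1}$, and this bundle
descends to $\bar T$, with a Chern class $a\in L$. The class $\alpha-a$
vanishes on $S^n$. It is torsion, hence zero. \qed

{\bf Theorem.} {\em The map $q^*:K=H^2(M,\Z)\to H^2(X,\Z)$ is
bijective.}

Proof. Let $\ell$ be a general fibre of $E\to\Sigma$. The stabilizer in
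$G^n\rtimes\Sy_n$ of a general point $(x,x,x_3,\dots,x_n)$ is generated
by $(12)$. So $Z\to\Sym^n\bar T$ is unramified at a general point of
$\Sigma$, and $q$ maps $\ell$ isomorphically onto a general exceptional
fibre of the Hilbert--Chow morphism. Hence $q^*\delta\cdot\ell=-1$.

All curves contracted by $\pi$ are numerically proportional to $\ell$.
They are also proportional in rational homology, because $H^2(X,\Q)$ is
a pure Hodge structure whose transcendental part vanishes on curves. By
1.2 and the proposition
$$H^2(X,\Z)=\pi^*H^2(Z,\Z)\oplus\Z\,q^*\delta=q^*(L\oplus\Z\delta).$$
\qed

Since $\int_X(q^*\alpha)^{2n}=|G|\int_Y(f^*\alpha)^{2n}$, Fujiki's
relation on $Y$ now gives part a) of the main theorem.

\section{Moduli}

\subsection{Markings and periods}

A {\em marked variety} is a primitive symplectic variety $V$, in the
sense of [BL2], with an isometry $\eta:H^2(V,\Z)\to K$. Its {\em period}
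$\omega=\eta(H^{2,0})$ lies in
$$\Omega=\{\omega\in\mathbb P(K\otimes\C):\ (\omega,\omega)=0,\
(\omega,\bar\omega)>0\}.$$
Write $(V,\eta)\sim(V',\eta')$ if the two are connected by a chain of
locally trivial families of marked varieties. Using 1.4, identify
$H^2(X,\Z)=H^2(M,\Z)=K$. By definition
$$\Mon(X)=\{g\in O(K):\ (X,g)\sim(X,\id)\}.$$
This is a subgroup of $O^+(K)$, because the real and imaginary parts of
the two-form together with a K\"ahler class define an orientation.

Put $K_\omega=K\cap\omega^{\perp}$. Call $\omega$ {\em algebraic} if
$K_\omega$ contains a vector of positive square. Let $\Y$ be the
connected component of $(Y,\id)$ in the moduli space of $\Lambda$-marked
irreducible symplectic manifolds. I use the following results.

\begin{itemize}
\item[(T1)] Equivalent marked varieties with the same period are
bimeromorphic, since $\mbox{rank }K\geq5$ [BL2, Thm.~1.1]. A marked
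variety with algebraic period is projective [BL2, Thm.~1.2].
\item[(T2)] Let $f':Y'\to M'$ be a birational contraction of a
projective irreducible symplectic manifold. Over the germ of those
deformations of $Y'$ for which $(f'^*H^2(M'))^{\perp}$ stays of type
$(1,1)$, the map $f'$ extends to a contraction onto a locally trivial
deformation of $M'$ [BL1, \S4].
\item[(T3)] The period map of $\Y$ is surjective, and birational maps of
irreducible symplectic manifolds induce parallel transport operators
[H]. For a projective manifold, the closed movable cone is a fundamental
domain in the positive cone for the group generated by the reflections
in prime exceptional divisors. Each parallel transport Hodge isometry
between projective manifolds is $w\circ b_*$, with $w$ in this group and
$b$ birational [Ma, Thm.~1.6 and \S6]. A big class in the closed movable
cone is nef on some smooth symplectic birational model ([BCHM] and (N)).
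\item[(T4)] The monodromy group of $Y$ consists of the elements of
$O^+(\Lambda)$ acting as $\pm1$ on $D(\Lambda)$. On a projective
manifold of type $K3^{[n]}$ each $(-2)$-class of type $(1,1)$ has a
non-zero integral multiple which is effective [Ma, \S9]. There is a
constant $c=c(n)$ such that each extremal ray contracted by a birational
morphism is spanned by some $x\in\Lambda$ with $-c\leq(x,x)<0$ [BHT].
\end{itemize}

{\bf Lemma.} {\em $\Theta$ consists of the restrictions to $K$ of those
monodromy operators of $Y$ which preserve $N$.}

Proof. Embed $\Lambda$ into the unimodular lattice $H^2(T,\Z)\oplus U$,
with $\delta\in U$ and with orthogonal complement $\Z v$. By (T4) the
monodromy operators of $Y$ are the elements of $O^+(\Lambda)$ which
extend to this lattice. The complement of $K$ in it is $N\oplus\Z v$.
Here $D(L)$ is glued to $D(N)$, and $D(\Z\delta)$ to $D(\Z v)$. So
$g\in O(K)$ extends if and only if it acts on $D(K)$ like an element of
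$O(N\oplus\Z v)$, and it has an extension preserving $N$ if and only if
this element can be taken in $O(N)\times\{\pm1\}$. As $N$ is negative
definite, the condition on orientations concerns $g$ only. \qed

\subsection{Deformations of the covering}

By a {\em model} I mean a projective marked manifold $(Y',\eta)\in\Y$
with period in $\Omega$, together with a birational morphism
$f':Y'\to M'$ onto a normal projective variety such that
$\eta f'^*H^2(M',\Z)=K$. Then $M'$ is a marked variety. For instance
$f:Y\to M$ is a model.

\medskip
{\bf Proposition.} {\em a) Each algebraic $\omega\in\Omega$ is the
period of a model. The divisors contracted in a model span $N\otimes\Q$.

b) The marked varieties $M'$ of any two models are equivalent.}

Proof. a) The lattice $\Lambda\cap\omega^{\perp}$ is hyperbolic and
contains $K_\omega\oplus N$ with finite index. Its vectors $x$ with
$-c\leq(x,x)<0$ define a locally finite set of hyperplanes in the
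positive cone. Choose $h\in K_\omega$ of positive square, lying only on
those of these hyperplanes which contain $K_\omega$. By (T3) there is
$(Y',\eta)\in\Y$ with period $\omega$ on which $h$ or $-h$ is nef. This
class is semi-ample and defines a contraction $f'$.

By (T4) and the choice of $h$, all contracted curves have their classes
in $N\otimes\Q$. So $K\subset f'^*H^2(M',\Z)$ by 1.2. On the other hand
each root of $R$ has a non-zero effective multiple. This divisor is
orthogonal to the pull-back of an ample class, so its components are
contracted. They are orthogonal to $f'^*H^2(M',\Z)$. This gives the
opposite inclusion. Applied to an arbitrary model, it also gives the
second assertion.

b) First let $K_\omega=\Z h$ have rank one, and take two models with
period $\omega$. By (T3) we have $\eta_2^{-1}\eta_1=w\circ b_*$. Let
$h_i=\pm\eta_i^{-1}h$ be the pull-back of the ample generator on $M_i$.
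Then $w(b_*h_1)=h_2$. Both $b_*h_1$ and $h_2$ are movable, so they are
equal. Hence $b$ induces an isomorphism $M_1\to M_2$. It respects the
markings, because $w$ fixes $h_2$ and the transcendental lattice.

Periods of this kind are dense in the set $\mathcal A$ of all algebraic
periods. By (T2) and (T1), a model with period $\omega$ deforms to
equivalent models for all periods in some neighbourhood of $\omega$ in
$\mathcal A$. It follows that the equivalence class of $M'$ depends only
on the period, and that it is locally constant on $\mathcal A$.

It remains to show that $\mathcal A$ is connected. Regard $\Omega$ as
the set of oriented positive planes $P\subset K\otimes\R$, and fix an
orientation of the positive three-spaces. For $h\in K\otimes\Q$ of
positive square let $\Omega_h$ consist of the $P\perp h$ for which
$(P,h)$ is positively oriented. These sets are connected, and their
union is $\mathcal A$. If $h,h'$ span a plane of signature $(1,1)$ and
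$(h,h')>0$, then $\Omega_h$ meets $\Omega_{h'}$. Given a real vector $x$
of positive square, there is one $h'$ in this position for all $h$ near
$x$. The real vectors of positive square form a connected set. So all
$\Omega_h$ lie in one component of $\mathcal A$. \qed

Now let $\mathcal M\to\Delta$ be one of the locally trivial families
given by (T2), over a small ball. Assume that for one fibre $M'$ the
largest abelian covering $q':X'\to M'$, unramified over $M'_{\reg}$, has
group $G$ and is primitive symplectic, and that $q'^*$ is bijective on
$H^2(-,\Z)$. The family is topologically trivial together with its
singular locus. So the covering extends over the smooth parts of all
fibres, and by Grauert--Remmert it extends to a finite normal covering
$\mathcal X\to\mathcal M$. Where $\mathcal M$ is a product,
$\mathcal X$ is a product. So $\mathcal X\to\Delta$ is locally trivial.
Its fibres are K\"ahler, being finite over K\"ahler spaces. They inherit
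the symplectic form, and by topological triviality all of them satisfy
the assumption. Finally, an isomorphism between two such varieties $M'$
lifts to their largest abelian coverings.

Starting from $q:X\to M$ and using the proposition, we obtain:

\medskip
{\bf Corollary.} {\em Each model has a $G$-covering $q':X'\to M'$,
unramified over $M'_{\reg}$, with $q'^*$ bijective on $H^2(-,\Z)$. With
the induced marking $(X',\eta')\sim(X,\id)$. In particular
$\Theta\subset\Mon(X)$.}

Proof. Only the last assertion is left. By 2.1 each $g\in\Theta$ extends
to a monodromy operator $\tilde g$ of $Y$. Then $(Y,\tilde g)$ with $f$
is a model, and its covering is $(X,g)$. \qed

\subsection{The covering group}

For the opposite inclusion we have to recognize $G$ among the
automorphisms of $Z$.

\medskip
{\bf Proposition.} {\em An automorphism $\phi$ of $Z$ which fixes
pointwise a subvariety of codimension two belongs to $G$.}

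Proof. The group $\tilde W$ acts freely outside a subset of codimension
two in $\tilde S^n$. The complement of this subset is the universal
covering of $Z_{\reg}$. So $\phi$ lifts to an automorphism of this
complement normalizing $\tilde W$. The lift extends to an automorphism
$\tilde\phi$ of $\tilde S^n$, by normality if $S$ is a $K3$-surface and
by Hartogs' theorem otherwise. Let $F\subset\tilde S^n$ be a component
of the preimage of the fixed subvariety. Then
$\tilde\phi(x)\in\tilde Wx$ for all $x\in F$. As $F$ is irreducible, we
may change $\tilde\phi$ by an element of $\tilde W$ so that it fixes $F$
pointwise.

I claim that
$$\tilde\phi=(\phi_1,\dots,\phi_n)\,\tau,\qquad
\phi_i\in\mathrm{Aut}(\tilde S),\ \tau\in\Sy_n.$$
For a $K3$-surface this holds for every automorphism of $S^n$ [Be2,
\S3]. Let $\tilde S=\C^2$. The translations form the largest abelian
normal subgroup of $\tilde W$. So $\tilde\phi$ normalizes them and is
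affine. The linear parts of $G$ form a cyclic group of matrices
$\mathrm{diag}(\zeta,\zeta^{-1})$, $\zeta^m=1$, with $m\geq2$. The
linear parts of $\tilde W$ form the group $C\rtimes\Sy_n$, where
$$C=\{(\zeta_1,\dots,\zeta_n):\ \zeta_i^m=1,\ \zeta_1\cdots\zeta_n=1\}.$$
Since $n\geq5$, its largest abelian normal subgroup is $C$. So the
linear part of $\tilde\phi$ normalizes $C$. The $i$-th factor $\C^2$ is
the sum of the eigenspaces of $C$ for the characters $\zeta_i^{\pm1}$.
Hence the factors are permuted, and the claim follows.

A cycle of $\tau$ of length $l\geq2$ contributes at least $2(l-1)\geq l$
to the codimension of the fixed locus. An index $i$ with $\tau(i)=i$ and
$\phi_i\neq1$ contributes at least one. As $n\geq3$, there is an index
$k$ with $\phi_k=1$. The element $(\phi_1,\dots,\phi_n)$ normalizes
$\tilde W$. It conjugates the transposition $(jk)$ to an element with
$j$-th entry $\phi_j\phi_k^{-1}=\phi_j$. So all $\phi_j$ lie in
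$\Gamma$, and $\phi\in G$. \qed

\subsection{The monodromy group}

{\bf Theorem.} $\Mon(X)=\Theta$.

Proof. By 2.2 we have to show that each $g\in\Mon(X)$ lies in $\Theta$.

\medskip
a) {\em A period with few isometries.} The form on $L\otimes\Q$ is
indefinite of rank at least four. So it represents $2n-2$, and the
rational points are dense on the real quadric $(x,x)=2n-2$. If the
reflection in a primitive vector $h$ preserves $L$, then $(h,h)$ divides
$2\det L$. The lines spanned by such $h$ meet a compact piece of the
quadric in finitely many points. So we can choose a primitive $h\in L$
such that $(2n-2)(h,h)$ is a positive square and the reflection in $h$
does not preserve $L$.

Let $\omega\in\Omega$ be very general among the periods orthogonal to
$h$ and $\delta$. Then $K_\omega=\Z h\oplus\Z\delta$, and each
$u\in O^+(K)$ fixing $\omega$ acts as $\pm1$ on $K_\omega^{\perp}$. The
lattice $K_\omega$ represents zero. An isometry of it is determined by
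the image of one of its four primitive isotropic vectors. So there are
at most four isometries, and $u(h)=\pm h$, $u(\delta)=\pm\delta$. By the
choice of $h$ the signs on $h$ and on $K_\omega^{\perp}$ agree. As $u$
preserves the orientation, it is the identity on $L$. In particular
$u\in\Theta$.

\medskip
b) {\em A Fujiki variety with this period.} There is a $K3$-surface
$T_1$ with a marking $\eta_1:H^2(T_1,\Z)\to H^2(T,\Z)$, of period
$\omega$, on which $\eta_1^{-1}h$ is nef. The algebraic classes
orthogonal to $h$ form the lattice $N$. So the curves contracted by $h$
span $R$, and after applying an element of the Weyl group of $R$ they
correspond to the exceptional curves on $T$. Let $\bar T_1$ be the
contracted surface and $S_1$ its largest abelian covering unramified
over the smooth part. The Galois group and the inertia groups are read
off from $N/R$, so they are the same as for $S$. Hence $S_1$ is smooth,
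with trivial canonical bundle and the same Euler number as $S$.

So section 1 applies to $(S_1,G)$ and gives $X_1,Z_1,M_1,Y_1$. Replacing
$\eta_1$ by $-\eta_1$ if necessary, we may assume that $\eta_1$ is a
parallel transport operator. Extend it by $\delta\mapsto\delta$. Then
$Y_1\to M_1$ is a model with period $\omega$ and with covering $X_1$.

\medskip
c) {\em A second covering group.} By 2.2 there is a model $Y'\to M'$
with period $g\omega$. Let $(X',\eta')$ be its covering, with Galois
group $G'\simeq G$. We have
$$(X_1,g\eta_1)\sim(X,g)\sim(X,\id)\sim(X',\eta').$$
By (T1) there is a birational map $b:X_1\dashrightarrow X'$. Both
varieties are terminal with trivial canonical class, so $b$ is an
isomorphism in codimension one. As $X_1$ is $\Q$-factorial, the groups
$\mathrm{Cl}(X')\simeq\mathrm{Cl}(X_1)$ have rank two. Also
$\mathrm{Pic}(X')=K_{g\omega}$ has rank two, and it is pulled back from
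$M'$. So $G'$ acts trivially on $\mathrm{Cl}(X')\otimes\Q$.

Via $b$, let $G'$ act birationally on $X_1$. It acts by isomorphisms in
codimension one, and it fixes the class of the pull-back of some ample
divisor on $Z_1$. Hence it acts on $Z_1$ by regular automorphisms. They
preserve the symplectic form.

\medskip
d) {\em The two groups coincide.} Since $Y'$ is simply connected, $G'$
is generated by the inertia groups of the divisors $D\subset Y'$
contracted in $M'$. Such a $D$ is exceptional over $Z_1/G'$, because
every divisor of $Z_1$ is a divisor of $X'$. A $\Q$-factorial
terminalization of $Z_1/G'$ is birational to $Y'$. So it is smooth by
(N), and it contains $D$ as a divisor. By (K) the centre of $D$ on
$Z_1/G'$ has codimension two. The same then holds for the centre on
$Z_1$ of a valuation above $D$. The inertia group fixes this centre
pointwise, so it lies in $G$ by 2.3. Hence $G'\subset G$, and $G'=G$
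because the orders agree.

\medskip
e) {\em Conclusion.} By d) the map $b$ descends to a birational map
$M_1\dashrightarrow M'$, which is an isomorphism in codimension one. The
resulting map $\beta:Y_1\dashrightarrow Y'$ matches the contracted
divisors. By (T3) and 2.2 the operator $\eta'\beta_*\eta_1^{-1}$ is a
monodromy operator of $Y$ preserving $N$. By 2.1 its restriction
$\gamma$ to $K$ lies in $\Theta$. As $\beta_*$ respects the Hodge
structures, $\gamma\omega=g\omega$. Now a) shows
$\gamma^{-1}g\in\Theta$. \qed

This proves part b) of the main theorem.

\subsection{Normality}

Put $\delta^*=\delta/(2n-2)\in D(K)$. Each element of $\Theta$ maps
$\delta^*$ to $\pm\delta^*$.

\medskip
{\bf Theorem.} {\em $\Mon(X)$ is not normal in $O^+(K)$ in the following
cases:

a) $G=\Z_3,\ \Z_6,\ \Z_3^2$ or $\Z_3^3$, and $n\equiv1\bmod 3$;

b) $G=\Z_5$, and $n\equiv1\bmod 5$;

c) $G=\Z_2$, and $n$ is odd.

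\noindent
For $G=\Z_2$ and $n=3$ its index is $36$.}

Proof. Let $p=3,5,2$ in the respective cases. By the table $L$ has a
summand $U(m)$ with $p\,|\,m$. Let $e$ be a primitive isotropic vector
in this summand, and $a=\delta/p$. Consider the Eichler transvection
$$t(x)=x+(x,e)\,a-(x,a)\,e-\tfrac12(a,a)(x,e)\,e.$$
Since $p$ divides $n-1$ and all products $(x,e)$, it lies in $O^+(K)$.
It fixes $e$, and
$$t(\delta^*)=\delta^*+e/p,\qquad 0\neq e/p\in D(L).$$
If $\Theta$ were normal, each $u\in\Theta$ would map $\delta^*+e/p$ to
$\pm(\delta^*+e/p)$. But the reflection in $\delta$ lies in $\Theta$ and
maps it to $-\delta^*+e/p$. For odd $p$ this is a contradiction.

Let $G=\Z_2$. Then $D(N)$ is the group of even subsets of the eight
curves modulo the full set. Its non-zero isotropic elements are the $35$
partitions into two sets of four. The group $\Sy_8\subset O(N)$ permutes
them transitively, and it maps isomorphically onto $O(D(L))=O_6^+(2)$.
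So $H=O(D(L))$, and $\Theta$ is the full stabilizer of $\{\pm\delta^*\}$
in $O^+(K)$. The map $O(L)\to O(D(L))$ is onto [N3, Thm.~1.14.2]. So is
its restriction to $O^+(L)$, since the reflection in a vector of square
$2$ in $U$ reverses the orientation and acts trivially on $D(L)$. Hence
some $u\in O^+(L)\subset\Theta$ fixes $\delta^*$ and moves $e/2$. Again
$\Theta$ is not normal.

For $n=3$ the elements of $D(K)$ with the same value of the discriminant
form as $\delta^*$ are $\pm\delta^*+y$ with $y\in D(L)$ isotropic. They
form $1+35$ pairs. By the above, all these pairs lie in one orbit. So
the index is $36$. \qed

\subsection{The projective deformations}

Let $V$ be any projective variety which is locally trivially deformation
equivalent to $X$. By (T1) and 2.2, it is birational to the covering
$X'$ of a model. So the coverings of contracted manifolds of type
$K3^{[n]}$ give all polarized deformations of a Fujiki variety up to
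birational equivalence, and not only a special locus. I finish with two
examples.

\medskip
{\bf Proposition.} {\em Let $G=\Z_2$ and $n=3$. Let $h\in K$ be
primitive of positive square, such that the reflection in $h$ does not
preserve $K$, and let $\omega\perp h$ be a very general period. Then
there are exactly $36$ birational classes of projective locally trivial
deformations of $X$ whose second cohomology is Hodge isometric to
$(K,\omega)$.}

Proof. For $g\in O^+(K)$ let $X_g$ be the covering of the model with
period $g\omega$. Since $-1\notin O^+(K)$, each variety in question is
birational to some $X_g$. If $g'\in\Theta g$, then $X_g$ and $X_{g'}$
are birational by (T1).

For the converse observe that $X_g$ is $\Q$-factorial. Indeed,
$H^2(X_{\reg},\Q)$ is spanned by $L$ and $E$, so $G$ acts trivially on
it. By topological triviality the same holds for $X_g$. Hence $G$ acts
trivially on the subspace $\mathrm{Cl}(X_g)\otimes\Q$. This space
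therefore equals $\mathrm{Cl}(X_g/G)\otimes\Q$, which has dimension one
by 2.2.

A birational map $X_g\dashrightarrow X_{g'}$ is an isomorphism in
codimension one and matches the ample classes. So it is an isomorphism.
It yields some $\gamma\in\Mon(X)=\Theta$ with $\gamma g\omega=g'\omega$.
As in 2.4 a), the stabilizer of $\omega$ in $O^+(K)$ is trivial. So
$g'\in\Theta g$, and by 2.5 there are $36$ such cosets. \qed

Barth [B2] showed that a $K3$-surface with nine cusps has no
polarization of degree $4$ modulo $6$. This restriction survives in
every third member of the corresponding series.

\medskip
{\bf Proposition.} {\em Let $G=\Z_3^3$. If $n\equiv1\bmod3$, the squares
of the primitive polarizations on locally trivial deformations of $X$
are the positive integers $\equiv0$ or $2\bmod 6$. For the other $n$
they are all positive even integers.}

Proof. By 2.2 each primitive $h\in K$ of positive square is, up to sign,
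ample on the covering of a model with $K_\omega=\Z h$. Now
$K=U(3)\oplus A_2(-1)\oplus\Z\delta$. Primitive vectors of $U(3)$
represent all multiples of $6$, and $A_2(-1)$ represents exactly the
residues $0$ and $2$ modulo $6$. The square $2-2n$ of $\delta$ is $0$,
$4$ or $2$ modulo $6$, according as $n\equiv1,2$ or $0\bmod 3$. So the
residue $4$ is missed in the first case and attained in the other two.
\qed

\section{References}

\begin{description}
\item[{[A]}] Armstrong, M.A.: The fundamental group of the orbit space
of a discontinuous group. Proc. Camb. Phil. Soc. 64 (1968)

\item[{[B1]}] Barth, W.: K3 surfaces with nine cusps. Geom. Dedicata 72
(1998)

\item[{[B2]}] Barth, W.: On the classification of K3 surfaces with nine
cusps. In: Complex Analysis and Algebraic Geometry, de Gruyter (2000)

\item[{[BCHM]}] Birkar, C., Cascini, P., Hacon, C., McKernan, J.:
Existence of minimal models for varieties of log general type. J. Amer.
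Math. Soc. 23 (2010)

\item[{[Be1]}] Beauville, A.: Vari\'et\'es k\"ahleriennes dont la
premi\`ere classe de Chern est nulle. J. Diff. Geom. 18 (1983)

\item[{[Be2]}] Beauville, A.: Some remarks on K\"ahler manifolds with
$c_1=0$. In: Classification of algebraic and analytic manifolds, Progr.
Math. 39 (1983)

\item[{[Ber]}] Bertin, J.: R\'eseaux de Kummer et surfaces K3. Invent.
math. 93 (1988)

\item[{[BHT]}] Bayer, A., Hassett, B., Tschinkel, Y.: Mori cones of
holomorphic symplectic varieties of K3 type. Ann. Sci. \'Ec. Norm.
Sup\'er. 48 (2015)

\item[{[BL1]}] Bakker, B., Lehn, C.: A global Torelli theorem for
singular symplectic varieties. J. Eur. Math. Soc. 23 (2021)

\item[{[BL2]}] Bakker, B., Lehn, C.: The global moduli theory of
symplectic varieties. J. reine angew. Math. 790 (2022)

\item[{[BMM]}] Brandhorst, S., Menet, G., Muller, S.: Automorphisms of
Nikulin-type orbifolds. Preprint (2024)

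\item[{[F]}] Fujiki, A.: On primitively symplectic compact K\"ahler
$V$-manifolds of dimension four. In: Classification of algebraic and
analytic manifolds, Progr. Math. 39 (1983)

\item[{[FF]}] Floccari, S., Fu, L.: The hyper-Kummer construction.
arXiv:2607.07528

\item[{[GLR]}] Greb, D., Lehn, C., Rollenske, S.: Lagrangian fibrations
on hyperk\"ahler manifolds -- on a question of Beauville. Ann. Sci.
\'Ec. Norm. Sup\'er. 46 (2013)

\item[{[H]}] Huybrechts, D.: Compact hyperk\"ahler manifolds: basic
results. Invent. math. 135 (1999)

\item[{[IR]}] Ito, Y., Reid, M.: The McKay correspondence for finite
subgroups of $SL(3,\C)$. In: Higher-dimensional complex varieties, de
Gruyter (1996)

\item[{[K]}] Kaledin, D.: Symplectic singularities from the Poisson
point of view. J. reine angew. Math. 600 (2006)

\item[{[KM]}] Kapfer, S., Menet, G.: Integral cohomology of the
generalized Kummer fourfold. Algebr. Geom. 5 (2018)

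\item[{[Ma]}] Markman, E.: A survey of Torelli and monodromy results for
holomorphic-symplectic varieties. In: Complex and differential geometry,
Springer Proc. Math. 8 (2011)

\item[{[Me1]}] Menet, G.: Beauville--Bogomolov lattice for a singular
symplectic variety of dimension 4. J. Pure Appl. Algebra 219 (2015)

\item[{[Me2]}] Menet, G.: Thirty-three deformation classes of compact
hyperk\"ahler orbifolds. arXiv:2211.14524

\item[{[N1]}] Nikulin, V.V.: On Kummer surfaces. Math. USSR Izv. 9
(1975)

\item[{[N2]}] Nikulin, V.V.: Finite automorphism groups of K\"ahler K3
surfaces. Trans. Moscow Math. Soc. 38 (1980)

\item[{[N3]}] Nikulin, V.V.: Integral symmetric bilinear forms and some
of their applications. Math. USSR Izv. 14 (1980)

\item[{[Nak]}] Nakayama, N.: The lower semi-continuity of the
plurigenera of complex varieties. Adv. Stud. Pure Math. 10 (1987)

\item[{[Nam]}] Namikawa, Y.: On deformations of $\Q$-factorial
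symplectic varieties. J. reine angew. Math. 599 (2006)

\item[{[OPR]}] Onorati, C., Perego, A., Rapagnetta, A.: Locally trivial
monodromy of moduli spaces of sheaves on K3 surfaces. arXiv:2309.10397

\item[{[PR]}] Perego, A., Rapagnetta, A.: The second integral cohomology
of moduli spaces of sheaves on K3 and Abelian surfaces. Adv. Math. 440
(2024)
\end{description}

\end{document}
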